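# A short proof that nested phases order solutions of the Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Lee and T. Lee proved that two entire solutions of the Allen–Cahn equation are ordered if their positive phases are nested and their nodal sets are asymptotic to a regular minimizing cone. We give a short proof using one explicit barrier, two integrations by parts, and the Poincaré inequality on the unit cube. The proof needs a hypothesis on only one of the two solutions, and the cone need not be minimal.

## 1. Introduction

Throughout, a *solution* is a function $u\in C^2(\mathbb R^n)$, $n\ge2$, with
$$-\Delta u=u-u^3\quad\text{in }\mathbb R^n .$$
A *regular cone* $\mathcal C$ is the cone over a smooth closed embedded hypersurface of $\mathbb S^{n-1}$. Following [LL], a set is *asymptotic to $\mathcal C$ in the $C^1$ sense* if, outside a compact set, it is the normal graph over $\mathcal C\setminus\overline B_R$ of a $C^1$ function $h$ with $|h|+|\nabla h|\to0$ at infinity.

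**Theorem A** (Lee–Lee [LL, Theorem 1.1]). *Let $\mathcal C\subset\mathbb R^n$ be a regular minimizing cone. Let $u_1,u_2$ be nonconstant solutions whose nodal sets are asymptotic to $\mathcal C$ in the $C^1$ sense. If $\{u_1>0\}\subseteq\{u_2>0\}$, then $u_1\le u_2$. Moreover, either $u_1\equiv u_2$ or $u_1<u_2$ everywhere.*

### Previous work

The only proof of Theorem A that I know is the one in [LL]. It extends Cabré's proof of uniqueness of the saddle-shaped solution [C] and has three parts.

1. The solutions converge at infinity to the one-dimensional profile. This uses compactness, stability, and classification theorems in $\mathbb R^n$ and in a half-space.
2. An auxiliary positive solution below $\min\{u_1,u_2\}$ is constructed in $\{u_1>0\}$.
3. A maximum principle is proved for the linearized operator in the unbounded, possibly singular set $\{u_1>0\}$. This uses a uniform density estimate, based on the local structure of the nodal set at its singular points.

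The argument is then repeated for the negative phases.

Related comparison and uniqueness results hold in other settings.

- In bounded domains, uniqueness of positive solutions is classical [BO].
- Berestycki and Graham [BG] prove uniqueness in uniformly smooth unbounded domains under a spectral condition.
- Rossi and Tough [RT] prove uniqueness of positive bounded solutions of the Dirichlet problem for $\Delta u+a(x)u-u^3=0$ in arbitrary domains when $n\le4$. They show that it can fail when $n\ge5$.
- Lee and Sarnataro [LS] prove comparison principles outside a large compact set in their study of minimizers asymptotic to the Simons cone.

In Theorem A the phases may be singular, and the cone can be nonflat only when $n\ge8$.

### What is new

Call a set $Z\subset\mathbb R^n$ *flat at infinity* if the following holds for all $L,\delta>0$. Whenever $|x|$ is large enough, $Z\cap B_L(x)$ lies in the open $\delta$-neighbourhood of some affine hyperplane, which may depend on $x$.

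**Theorem 1.** *Let $u,v$ be solutions with $\{u>0\}\subseteq\{v>0\}$, and suppose that $\{u=0\}$ is flat at infinity. Then either $u\equiv v$ or $u<v$ everywhere.*

The main contribution is the proof, which uses none of the three parts above and treats both phases at once. It passes through the following condition, in which a *lattice cube* is a set $k+(0,1)^n$ with $k\in\mathbb Z^n$:
$$\text{there is }c>0\text{ such that }\ \big|Q\cap\{|u|\ge c\}\big|\ge\tfrac12\ \text{ for every lattice cube }Q. \tag{T}$$

Section 2 shows that (T) gives the ordering. Section 3 shows that flatness gives (T), and deduces Theorems 1 and A. Section 4 contains a further extension, which is not needed for those theorems.

The individual tools are classical. Picone's identity is used for sublinear equations in [BO], and exponential weights are used as in [A]. Eigenfunction barriers appear in [BCN]. Poincaré inequalities are used for comparison in narrow unbounded domains in, for example, [FMS].

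### Standard facts used

**(F1)** Every solution is bounded, has bounded gradient, and is real analytic. In particular, the zero set of a solution $u\not\equiv0$ has measure zero. See [F, Section 1]. For completeness, the appendix recalls why no boundedness hypothesis is needed.

**(F2)** *Strong maximum principle* [GT, Theorem 3.5]. If $w\ge0$ solves $\Delta w=aw$ in a connected open set, with $a$ bounded, then $w>0$ or $w\equiv0$.

**(F3)** *Poincaré inequality.* The first nonzero Neumann eigenvalue of a unit cube $Q$ is $\pi^2$. So for $\phi\in H^1(Q)$ with mean $\bar\phi$,
$$\iint_{Q\times Q}\big(\phi(x)-\phi(y)\big)^2\,dx\,dy=2\int_Q(\phi-\bar\phi)^2\le\frac2{\pi^2}\int_Q|\nabla\phi|^2 .$$

By (F1) and (F2), a solution $u\not\equiv0$ changes sign near each of its zeros. Hence $\{u=0\}=\partial\{u>0\}$, and "nodal set" may be read in either sense.

## 2. The comparison argument

**Proposition 2.** *Let $u,v$ be solutions with $\{u>0\}\subseteq\{v>0\}$. If $u$ satisfies* (T)*, then either $u\equiv v$ or $u<v$ everywhere.*

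*Proof.* Let $D=\{u>v\}$ and $w=(u-v)_+$. At a point of $D$, either $u>0$ and so $v>0$, or else $v<u\le0$. Thus $v\ne0$ and $uv\ge0$ in $D$. Subtracting the two equations gives
$$-\Delta w=(1-u^2-uv-v^2)\,w\le(1-u^2-v^2)\,w\quad\text{in }D. \tag{1}$$
For $\varepsilon>0$ put
$$\eta=e^{-\varepsilon|x|},\qquad \phi=w\eta .$$
We show that $\phi\equiv0$ when $\varepsilon$ is small.

By (F1), the functions $\phi$ and $w\eta^2$ are Lipschitz and decay exponentially together with their gradients. They vanish outside $D$. So for $s>0$ the truncations $(\phi-s)_+$ and $(w\eta^2-s)_+$ have compact support in $D$. We integrate by parts only with these truncations, and then let $s\downarrow0$ by dominated convergence. No regularity of $\partial D$ is needed.

**Step 1: test the inequality for $w$.** Multiply (1) by $(w\eta^2-s)_+$, integrate by parts, and let $s\downarrow0$. This gives
$$\int\nabla w\cdot\nabla(w\eta^2)\le\int(1-u^2-v^2)\,\phi^2 .$$
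Since $|\nabla\phi|^2=\nabla w\cdot\nabla(w\eta^2)+\varepsilon^2\phi^2$ almost everywhere,
$$\int|\nabla\phi|^2\le\int(1+\varepsilon^2-u^2-v^2)\,\phi^2 . \tag{2}$$

**Step 2: test the equation for $v$.** Let $f=(\phi-s)_+$. As $v\neq0$ in $D$, we may multiply the equation for $v$ by $f^2/v$:
$$\int(1-v^2)f^2=\int\nabla v\cdot\nabla\frac{f^2}{v}=\int_D\Big(|\nabla f|^2-\Big|\nabla f-\frac fv\nabla v\Big|^2\Big)\le\int|\nabla f|^2 .$$
Letting $s\downarrow0$ gives $\int(1-v^2)\phi^2\le\int|\nabla\phi|^2$. From this and (2),
$$\int u^2\phi^2\le\varepsilon^2\int\phi^2\qquad\text{and}\qquad\int|\nabla\phi|^2\le(1+\varepsilon^2)\int\phi^2 . \tag{3}$$

**Step 3: apply the Poincaré inequality.** Let $Q$ be a lattice cube and $A=Q\cap\{|u|\ge c\}$, so that $|A|\ge\frac12$. Integrate
$$\phi(x)^2\le2\big(\phi(x)-\phi(y)\big)^2+2\phi(y)^2$$
over $(x,y)\in Q\times A$. By (F3),
$$\frac12\int_Q\phi^2\le\frac4{\pi^2}\int_Q|\nabla\phi|^2+\frac2{c^2}\int_Qu^2\phi^2 .$$
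Summing over all lattice cubes and using (3), we obtain
$$\int\phi^2\le\Big(\frac{8(1+\varepsilon^2)}{\pi^2}+\frac{4\varepsilon^2}{c^2}\Big)\int\phi^2 .$$
Since $8<\pi^2$, the factor in parentheses is less than $1$ for small $\varepsilon$. Hence $\phi\equiv0$, that is, $u\le v$.

Finally, $v-u\ge0$ solves $\Delta(v-u)=(u^2+uv+v^2-1)(v-u)$. The dichotomy follows from (F2). ∎

## 3. Flatness implies (T)

**Lemma 3.** *A solution $u$ whose zero set is flat at infinity satisfies* (T).

*Proof.* Let $\ell=2\pi\sqrt n$. In any Euclidean coordinate system $y$, set
$$P=[0,\ell]^n,\qquad \psi(y)=\frac12\prod_{i=1}^n\sin\frac{\pi y_i}{\ell},$$
so that $-\Delta\psi=\psi/4$. We claim:
$$\text{if $u$ has no zero in $P$, then }|u|\ge\psi\text{ in }P. \tag{4}$$
We may assume $u>0$ in $P$. The maximum $t>0$ of $\psi/u$ over $P$ is attained at an interior point. At that point $tu-\psi$ has a minimum equal to zero, so
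$$0\le\Delta(tu-\psi)=\big(u^2-\tfrac34\big)\psi .$$
Hence $u>\frac12\ge\psi$ at that point. Thus $t<1$, which proves (4).

Now take $\delta=1/(8\sqrt n)$ and $L=(\ell+1)\sqrt n$. Let $x_Q$ denote the centre of a lattice cube $Q$. By flatness, for all but finitely many $Q$ there is a hyperplane $H$ such that every zero of $u$ in $B_L(x_Q)$ is at distance less than $\delta$ from $H$.

Fix such a cube, and let $x\in Q$ satisfy $d:=\operatorname{dist}(x,H)\ge2\delta$. Choose Euclidean coordinates in which
$$x=(\ell/2,\dots,\ell/2,\delta),\qquad H=\{y_n=\delta-d\}.$$
Then $P\subset B_L(x_Q)$ and $\operatorname{dist}(P,H)=d-\delta\ge\delta$. So $u$ has no zero in $P$, and (4) gives
$$|u(x)|\ge c_0:=\tfrac12\sin(\pi\delta/\ell)>0 .$$

The other points of $Q$ lie in a slab of width $4\delta$. The unit normal of the slab has a component of modulus at least $1/\sqrt n$ along some edge of $Q$. By Fubini's theorem, these points have measure at most $4\delta\sqrt n=\frac12$. So the inequality in (T) holds on $Q$ for every $c\in(0,c_0]$.

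On each of the finitely many remaining cubes, $|Q\cap\{|u|\ge c\}|\to1$ as $c\downarrow0$. Indeed, flatness excludes $u\equiv0$, so $\{u=0\}$ has measure zero by (F1). Thus (T) holds for small $c$. ∎

**Proof of Theorem 1.** Combine Lemma 3 and Proposition 2. ∎

**Proof of Theorem A.** By Theorem 1, it suffices to check that $Z=\{u_1=0\}$ is flat at infinity. Let $T_p$ be the tangent hyperplane to $\mathcal C$ at $p\ne0$. There is a constant $K$ with
$$\operatorname{dist}(q,T_p)\le K\,\frac{|q-p|^2}{|p|}\qquad(p,q\in\mathcal C,\ p\ne0).$$
For $|p|=1$ this follows from Taylor's formula and compactness of $\mathcal C\cap\mathbb S^{n-1}$. The general case follows by scaling.

Fix $L$ and let $|x|\to\infty$. By this estimate, $\mathcal C\cap B_{L+1}(x)$ lies within $O(1/|x|)$ of a hyperplane. Since $h\to0$, every point of $Z\cap B_L(x)$ lies within $o(1)$ of $\mathcal C\cap B_{L+1}(x)$, uniformly. So $Z$ is flat at infinity. ∎

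## 4. An extension with no geometric hypothesis

Call a solution *nonvanishing* if no sequence of its translates converges locally uniformly to $0$.

**Theorem 4.** *Let $u,v\not\equiv0$ be solutions with $\{u>0\}\subseteq\{v>0\}$. If at least one of them is nonvanishing, then either $u\equiv v$ or $u<v$ everywhere. This applies in particular if one of them is stable outside a compact set.*

*Proof.* Suppose first that $u$ is nonvanishing. By Proposition 2 it suffices to prove (T). If (T) fails, there are translates $u_j$ of $u$ with
$$\big|(0,1)^n\cap\{|u_j|<1/j\}\big|>\tfrac12 .$$
By (F1) and interior elliptic estimates, a subsequence converges locally uniformly to a solution $u_\infty$. For every $t>0$ we then have $|(0,1)^n\cap\{|u_\infty|<t\}|\ge\frac12$. So $u_\infty$ vanishes on a set of positive measure, and $u_\infty\equiv0$ by (F1). This is a contradiction.

Suppose next that $v$ is nonvanishing. On the open set $\{v<0\}$ we have $u\le0$. Since $u$ changes sign near each of its zeros, in fact $u<0$ there. Thus $\{-v>0\}\subseteq\{-u>0\}$, and the first case applies to the pair $(-v,-u)$.

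Finally, let $u\not\equiv0$ be stable outside a compact set $E$, meaning that
$$\int|\nabla\xi|^2\ge\int(1-3u^2)\,\xi^2\qquad\text{for all }\xi\in C_c^\infty(\mathbb R^n\setminus E).$$
Suppose that $u(\cdot+x_j)\to0$ locally uniformly. Then $|x_j|\to\infty$, because $u\not\equiv0$. Translating the stability inequality and passing to the limit gives $\int|\nabla\xi|^2\ge\int\xi^2$ for all $\xi\in C_c^\infty(\mathbb R^n)$. Dilating $\xi$ shows that this is false. So $u$ is nonvanishing. ∎

In particular, a solution that is stable outside a compact set is determined, among all solutions not identically zero, by its positive phase.

## Appendix: solutions are bounded

This is the classical Keller–Osserman argument. Suppose that $u(x_0)>0$. On $B_1(x_0)$ let $b=(1-|x-x_0|^2)^{-1}$, so that $b\ge1$ and $\Delta b\le(2n+8)b^3$. The maximum $t$ of $u/b$ is attained inside the ball, and at that point
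$$t^3b^3-tb=\Delta u\le t\,\Delta b\le(2n+8)\,t\,b^3 .$$
Hence $u(x_0)\le t\le\sqrt{2n+9}$. The same applies to $-u$. Since $u$ and $\Delta u$ are bounded, so is $\nabla u$, by the interior gradient estimate [GT, Theorem 3.9].
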